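\documentclass[a4paper,10pt,notitlepage]{article}

\usepackage[text={16.5cm, 21.9cm},centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[unicode]{hyperref}

\newcommand*{\Iu}{\mathrm{i}}
\newcommand*{\E}{\mathrm{e}}
\newcommand*{\V}[1]{\bm{\mathrm{#1}}}
\newcommand*{\UV}[1]{\hat{\V{#1}}}
\newcommand*{\Abs}[1]{{\lvert #1 \rvert}}
\newcommand*{\Diff}{\mathop{}\!\mathrm{d}}
\newcommand*{\J}{\mathcal{J}}
\newcommand*{\K}{\mathcal{K}}

\begin{document}

\title{The concentration problem of vector fields within a spherical cap:
commutation from homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof that the differential operator of Jahn and Bokor
  commutes with the concentration operator of tangential vector fields within
  a spherical cap. Under the Hopf map, bandlimited fields become homogeneous
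  polynomials on $\mathbb{R}^4$, and the cap becomes a cone $q \le 0$, where
  $q$ is a quadratic form. We show that the differential operators of all
  orders and bandlimits are, up to constants, the single operator
  $\nabla \cdot (q \nabla)$ written in polar coordinates. Hence they preserve
  bandlimitedness, and commutation follows by integration by parts. The
  tridiagonal matrix used to compute the vector Slepian functions is recovered
  as well. No recurrence relation is needed at any point.
\end{abstract}

\noindent \textbf{Keywords:} concentration problem, spherical cap, commuting
differential operator, Hopf map, homogeneous polynomial

\noindent \textbf{Mathematics Subject Classification:} 33C47, 33C55, 34B24,
42C10

\section{Introduction}

A non-zero bandlimited function cannot vanish outside a small region, but it
can keep most of its energy there. The functions which do this best, known as
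\emph{Slepian functions}, are eigenfunctions of an integral operator, the
\emph{concentration operator}. Its eigenvalues cluster at zero and one, so
diagonalizing it directly is ill-conditioned. For an interval, Slepian and
Pollak~\cite{slepian} avoided the difficulty by means of a commuting
differential operator. Gr\"unbaum, Longhi and Perlstadt~\cite{glp} did the
same for scalar functions on a spherical cap (see also~\cite{sdw}), and
Gr\"unbaum~\cite{grunbaum} for the classical orthogonal polynomials.

For tangential \emph{vector} fields on a cap~\cite{plattner}, a commuting
operator $\J_m$ was found by Jahn and Bokor~\cite{jahn}. Their proof
establishes three recurrence relations, a differential equation and a
Christoffel--Darboux formula for the functions $F_{lm}$ of Sheppard and
T\"or\"ok~\cite{sheppard}, and then shows that a double sum vanishes. Michel,
Plattner and Seibert~\cite{michel} extended the result to all spin weights with
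the corresponding set of identities.

Two shorter arguments are known for Jacobi polynomials, and both can be
transferred to $F_{lm}$ by factoring out a weight. The method of
Perline~\cite{perline}, developed by Gr\"unbaum, Vinet and
Zhedanov~\cite{gvz2018}, combines the differential equation with the three-term
recurrence. The other argument, the shortest we know of, checks that the
operator is symmetric and preserves the polynomials of bounded degree; recent
accounts are~\cite[Sec.~2.3]{castro} and~\cite[Sec.~2]{silva}. To apply it to
$\J_m$, one identifies the weight, conjugates $\J_m$ by it, and verifies that
the poles at $x = \pm 1$ cancel. In both arguments, one must also compute the
coefficient that raises the degree and see that it vanishes at the bandlimit.

In this paper, we give a proof in which none of these cancellations has to be
checked. We lift the problem to $\mathbb{R}^4$, where a function is bandlimited
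exactly when its lift is a polynomial. There $\J_m$ becomes
$\nabla \cdot (q \nabla)$, with a quadratic form $q$ that depends on the cap
only, and this operator plainly maps polynomials to polynomials. The
calculations that remain are two changes of coordinates and integration by
parts. The only outside facts we use are textbook properties of the associated
Legendre functions, listed in Section~\ref{sec:ff}.

The lift itself is classical. It is the usual description of spin-weighted
harmonics as functions on the rotation group or the
three-sphere~\cite{goldberg, straumann, boyle}, and the operator $D$ below is a
form of the spin-raising operator of that theory. The last step, from an
invariant subspace to commutation, is also standard (see~\cite{castro}), and
operators of the type of $\J_m$ are known to arise from separation of variables
on spheres~\cite[Sec.~4]{gvz2017}. What we have not seen elsewhere is the
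identification of $\J_m$ with $\nabla \cdot (q \nabla)$ and the proof that
results from it.

\section{Preliminaries: special functions and their lift to four dimensions}

Throughout, the bandlimit $L \ge 1$ and the order $m$, $\Abs{m} \le L$, are
fixed integers. The degree $l$ runs from $\ell_m := \max(1, \Abs{m})$ to $L$.

\subsection{Definition and orthonormality of the functions
\texorpdfstring{$F_{lm}$}{Flm}}
\label{sec:ff}

The normalized associated Legendre functions are
\begin{equation}
  U_{lm}(x) := \sqrt{\frac{2l+1}{2} \frac{(l-m)!}{(l+m)!}}\,
  \frac{(-1)^m}{2^l\, l!}\, (1-x^2)^{m/2}
  \frac{\Diff^{l+m}}{\Diff x^{l+m}} (x^2-1)^l .
  \label{eq:alf}
\end{equation}
For fixed $m$, they are orthonormal on $[-1,1]$. They satisfy
$U_{l,-m} = (-1)^m U_{lm}$ and
\begin{equation}
  \bigl[ (1-x^2) U_{lm}' \bigr]'
  = \left[ \frac{m^2}{1-x^2} - l(l+1) \right] U_{lm} .
  \label{eq:alf_ode}
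\end{equation}
In spherical coordinates $(r, \theta, \phi)$, the solid harmonic
$H_{lm} := r^l U_{lm}(\cos\theta) \E^{\Iu m \phi}$ is a homogeneous polynomial
of degree $l$ in the Cartesian coordinates $X_1, X_2, X_3$. These facts are
standard; see, for example, \cite{arfken}.

The functions of Sheppard and T\"or\"ok are defined by
\begin{equation}
  F_{lm}(x) := \frac{1}{\sqrt{l(l+1)}} \left[ \sqrt{1-x^2}\, U_{lm}'(x)
  - \frac{m}{\sqrt{1-x^2}}\, U_{lm}(x) \right].
  \label{eq:ff}
\end{equation}
One integration by parts, recalled in~\ref{sec:proof_ortho}, gives
\begin{equation}
  \int_{-1}^{1} F_{lm}(x) F_{l'm}(x) \Diff x = \delta_{ll'} .
  \label{eq:ortho}
\end{equation}
We write $V_m$ for the complex span of $F_{\ell_m,m}, \dots, F_{Lm}$ and call
its elements \emph{bandlimited}. Its dimension is $L - \ell_m + 1$.

\subsection{Bandlimited functions as polynomials}
\label{sec:lift}

For points $(a,b) \in \mathbb{C}^2 = \mathbb{R}^4$ with $ab \ne 0$, we use the
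polar coordinates
\begin{equation}
  a = \sqrt{r} \cos\frac{\theta}{2}\, \E^{\Iu\alpha}, \qquad
  b = \sqrt{r} \sin\frac{\theta}{2}\, \E^{\Iu\beta}, \qquad x = \cos\theta .
  \label{eq:coords}
\end{equation}
The \emph{lift} of a function $u$ on $(-1,1)$ is
\begin{equation}
  \Lambda u := r^L\, u(x)\, \E^{\Iu(1+m)\alpha}\, \E^{\Iu(1-m)\beta} .
  \label{eq:lift}
\end{equation}
It detects bandlimitedness in the following way:
\begin{equation}
  u \in V_m \quad \Longleftrightarrow \quad
  \Lambda u \text{ is a polynomial in } a, \bar{a}, b, \bar{b}.
  \label{eq:criterion}
\end{equation}

To see this, put $\phi = \alpha - \beta$. The point of $\mathbb{R}^3$ with
spherical coordinates $(r, \theta, \phi)$ has $X_1 + \Iu X_2 = 2 a \bar{b}$ and
$X_3 = \Abs{a}^2 - \Abs{b}^2$; this is the Hopf map. Thus $H_{lm}$ is a
polynomial on $\mathbb{R}^4$, and so is $r = \Abs{a}^2 + \Abs{b}^2$. By the
chain rule (see~\ref{sec:proof_lift}), definition~\eqref{eq:ff} reads
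\begin{equation}
  \Lambda F_{lm} = \frac{r^{L-l}\, D H_{lm}}{\sqrt{l(l+1)}}, \qquad
  D := b \frac{\partial}{\partial \bar{a}}
     - a \frac{\partial}{\partial \bar{b}} .
  \label{eq:lift_ff}
\end{equation}
Hence bandlimited functions have polynomial lifts.

Conversely, a monomial $a^{j} \bar{a}^{j'} b^{k} \bar{b}^{k'}$ occurring in a
polynomial of the form~\eqref{eq:lift} has total degree $2L$, with
$j - j' = 1 + m$ and $k - k' = 1 - m$. Since
$\Abs{1+m} + \Abs{1-m} = 2 \ell_m$, it satisfies
$\min(j,j') + \min(k,k') = L - \ell_m$. This leaves
$L - \ell_m + 1 = \dim V_m$ monomials. As $\Lambda$ is injective, $\Lambda V_m$
is their entire span, which proves~\eqref{eq:criterion}.

\section{The concentration problem within a spherical cap}

We first recall how the vector problem splits into scalar ones. Then we state
and prove the commutation relation, and finally we derive its consequences for
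the calculation of the eigenfunctions.

\subsection{The vector problem and its scalar components}

Let $C$ be the cap $\theta \le \Theta$ on the unit sphere $\Omega$, where
$0 < \Theta \le \pi$, and put $c := \cos\Theta$. With
$Y_{lm} := U_{lm}(\cos\theta) \E^{\Iu m \phi}$, the bandlimited tangential
fields are spanned by $\nabla_{\Omega} Y_{lm}$ and
$\UV{r} \times \nabla_{\Omega} Y_{lm}$ of all orders and of degrees
$1 \le l \le L$. The vector Slepian functions are the stationary points of
$\int_C \Abs{\V{G}}^2 \Diff\Omega \big/ \int_\Omega \Abs{\V{G}}^2 \Diff\Omega$
in this space.

Following~\cite{jahn}, we set
$\UV{\tau}_{\pm} := (\UV{\theta} \pm \Iu \UV{\phi}) / \sqrt{2}$.
Definition~\eqref{eq:ff} gives
\begin{equation}
  \nabla_{\Omega} Y_{lm} = -\sqrt{\frac{l(l+1)}{2}}\,
  \bigl[ F_{lm}(\cos\theta)\, \UV{\tau}_{+}
  + (-1)^m F_{l,-m}(\cos\theta)\, \UV{\tau}_{-} \bigr] \E^{\Iu m \phi},
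\end{equation}
while $\UV{r} \times \UV{\tau}_{\pm} = \mp \Iu \UV{\tau}_{\pm}$. The space of
bandlimited fields is therefore the sum, over all $m$ and both signs, of the
subspaces $\{ u(\cos\theta) \E^{\pm \Iu m \phi} \UV{\tau}_{\pm} : u \in V_m \}$.
Different subspaces are orthogonal on every circle of latitude, hence on both
$C$ and $\Omega$. On each of them the quotient equals
$\int_c^1 \Abs{u}^2 \Diff x \big/ \int_{-1}^1 \Abs{u}^2 \Diff x$.
By~\eqref{eq:ortho}, its stationary points are the non-zero solutions
$G \in V_m$ of
\begin{equation}
  \int_c^1 \K_m(x,y)\, G(y) \Diff y = \eta\, G(x), \qquad
  \K_m(x,y) := \sum_{l=\ell_m}^{L} F_{lm}(x) F_{lm}(y).
  \label{eq:fredholm}
\end{equation}

\subsection{The commuting differential operator}
\label{sec:cdo}

The operator of Jahn and Bokor is
\begin{equation}
  \J_m := \frac{\Diff}{\Diff x} \left[ (c-x)(1-x^2) \frac{\Diff}{\Diff x}
  \right] - L(L+2)\, x - (c-x) \frac{m^2 - 2mx + 1}{1-x^2} .
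  \label{eq:cdo}
\end{equation}
We write $\J_m^{(y)}$ when it acts on the variable $y$. The main result
of~\cite{jahn}, which we now prove, consists of the kernel identity
\begin{equation}
  \J_m \K_m(x,y) = \J_m^{(y)} \K_m(x,y)
  \label{eq:kernel}
\end{equation}
and the \emph{commutation relation}
\begin{equation}
  \J_m \int_c^1 \K_m(x,y)\, u(y) \Diff y
  = \int_c^1 \K_m(x,y)\, \J_m^{(y)} u(y) \Diff y .
  \label{eq:commutation}
\end{equation}
We allow any bounded $u \in C^2(-1,1)$ such that $(1-x^2) u'(x) \to 0$ as
$x \to \pm 1$, taking the last integral as improper if necessary. Every
bandlimited $u$ qualifies, because it is a smooth function of
$\theta \in [0,\pi]$ by~\eqref{eq:criterion}, and
$(1-x^2) u' = -\sin\theta \Diff u / \Diff\theta$.

In $\mathbb{R}^4$, the cap $x \ge c$ is the cone $q \le 0$ of the quadratic form
\begin{equation}
  q := r (c - x) = (c-1) \Abs{a}^2 + (c+1) \Abs{b}^2 .
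\end{equation}
Consider $T f := \frac14 \nabla \cdot (q \nabla f)$, where $\nabla$ is the
Euclidean gradient on $\mathbb{R}^4$. In the coordinates~\eqref{eq:coords}, it
takes the form (see~\ref{sec:proof_polar})
\begin{equation}
  T f = \partial_x \bigl[ (c-x)(1-x^2)\, \partial_x f \bigr]
  + (c-x) \left[ \frac{\partial_r (r^3 \partial_r f)}{r}
  + \frac{\partial_\alpha^2 f}{2(1+x)}
  + \frac{\partial_\beta^2 f}{2(1-x)} \right].
  \label{eq:polar}
\end{equation}
For $f = \Lambda u$, the last bracket is $f$ times
\begin{equation*}
  L(L+2) - \frac{(1+m)^2}{2(1+x)} - \frac{(1-m)^2}{2(1-x)}
  = L(L+2) - \frac{m^2 - 2mx + 1}{1-x^2} .
\end{equation*}
Comparison with~\eqref{eq:cdo} yields the key identity
\begin{equation}
  \Lambda (\J_m u) = \bigl[ T - c L(L+2) \bigr] \Lambda u .
  \label{eq:key}
\end{equation}
If $\Lambda u$ is a polynomial, then so is the right-hand side.
By~\eqref{eq:criterion}, therefore, \emph{$\J_m$ maps $V_m$ into itself}.

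It remains to integrate by parts. For $u$ as above and $v \in V_m$,
\begin{equation}
  \int_{x_0}^1 (v\, \J_m u - u\, \J_m v) \Diff x
  = \Bigl[ (c-x)(1-x^2)(v u' - u v') \Bigr]_{x_0}^{1} = 0
  \qquad \text{for } x_0 = -1 \text{ and } x_0 = c.
  \label{eq:symmetry}
\end{equation}
Since $u\, \J_m v$ is bounded, the two terms can be integrated separately. The
case $x_0 = -1$ shows that the matrix $\mathsf{J}_m$ with elements
$J_{m,ll'} := \int_{-1}^1 F_{lm} \J_m F_{l'm} \Diff x$ is symmetric. As $V_m$
is invariant, $\J_m F_{l'm} = \sum_l J_{m,ll'} F_{lm}$. Thus both sides
of~\eqref{eq:kernel} are equal to
\begin{equation*}
  \sum_{l,l'=\ell_m}^{L} J_{m,ll'}\, F_{lm}(x) F_{l'm}(y).
\end{equation*}
Finally, we multiply~\eqref{eq:kernel} by $u(y)$, integrate over $[c,1]$, and
apply~\eqref{eq:symmetry} with $x_0 = c$ and $v = \K_m(x, \cdot)$. This
gives~\eqref{eq:commutation} and completes the proof. \qed

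\subsection{The common eigenfunctions and the tridiagonal matrix}

Let $\Theta < \pi$. Then the eigenvalues of~\eqref{eq:fredholm} on $V_m$ are
simple,
\begin{equation}
  1 > \eta_1 > \eta_2 > \dots > \eta_{L - \ell_m + 1} > 0,
  \label{eq:simple}
\end{equation}
as shown in~\ref{sec:proof_simple}. By~\eqref{eq:commutation}, $\J_m$ preserves
each eigenspace, so every eigenfunction $G$ is an eigenfunction of $\J_m$ as
well.

The matrix $\mathsf{J}_m$ played no explicit role in the proof of commutation,
but it is needed for computation. A comparison of leading terms
(see~\ref{sec:proof_matrix}) shows that it is tridiagonal, with the elements
found in~\cite{jahn}:
\begin{subequations}
\label{eq:matrix}
\begin{align}
  J_{m,ll} &= -l(l+1)\, c + m \left[ 1 - \frac{(L+1)^2}{l(l+1)} \right],
  \label{eq:matrix_diag} \\
  J_{m,l,l+1} = J_{m,l+1,l} &= \bigl[ l(l+2) - L(L+2) \bigr] \zeta_{l+1,m},
  \qquad
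  \zeta_{lm} := \frac{1}{l} \sqrt{\frac{(l^2-1)(l^2-m^2)}{4l^2-1}} .
  \label{eq:matrix_off}
\end{align}
\end{subequations}
The elements~\eqref{eq:matrix_off} are non-zero for $\ell_m \le l < L$. An
eigenvector of $\mathsf{J}_m$ is thus determined by its first component, and
the spectrum of $\mathsf{J}_m$ is simple, too. Consequently,
$G = \sum_l g_l F_{lm}$ is an eigenfunction of~\eqref{eq:fredholm} if and only
if $(g_l)$ is an eigenvector of $\mathsf{J}_m$. Each such $G$ supplies the two
vector Slepian functions
$G(\cos\theta) \E^{\pm \Iu m \phi} \UV{\tau}_{\pm}$.

\section{Concluding remarks}

We have derived the commutation relation of Jahn and Bokor from the fact that
$\nabla \cdot (q \nabla)$ maps polynomials to polynomials. This operator
contains neither $L$ nor $m$. The constant $L(L+2)$, which otherwise has to be
tuned to the bandlimit, comes from differentiating $r^L$, and the singular
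potential comes from the two phases.

The vector character of the problem enters Section~\ref{sec:cdo} only through
the exponents $1 \pm m$ in~\eqref{eq:lift}. Replace them by $s \pm m$, where
$s$ is an integer with $\Abs{s} \le L$. The functions with a polynomial lift
are then $(1+x)^{\Abs{s+m}/2} (1-x)^{\Abs{s-m}/2}\, p(x)$, where $p$ is a
polynomial of degree at most $L - \max(\Abs{s}, \Abs{m})$.
Section~\ref{sec:cdo} applies to any real orthonormal basis of this space, with
the numerator in~\eqref{eq:cdo} changed to $m^2 - 2smx + s^2$. The same proof
thus covers the scalar case $s = 0$ of~\cite{glp} and the spin-weighted case
of~\cite{michel}.

\appendix

\section{Proofs}

\subsection{Proof of orthonormality
relation~\texorpdfstring{\eqref{eq:ortho}}{(\ref{eq:ortho})}}
\label{sec:proof_ortho}

\begin{proof}
Write $U = U_{lm}$ and $W = U_{l'm}$. By~\eqref{eq:ff} and~\eqref{eq:alf_ode},
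\begin{align*}
  \sqrt{l(l+1)\, l'(l'+1)}\, F_{lm} F_{l'm}
  &= (1-x^2) U' W' + \frac{m^2 U W}{1-x^2} - m (UW)' \\
  &= l(l+1)\, U W + \bigl[ (1-x^2) U' W - m U W \bigr]' .
\end{align*}
Since $U$ is $(1-x^2)^{\Abs{m}/2}$ times a polynomial, both $(1-x^2) U'$ and
$mU$ vanish at $x = \pm 1$. Integration gives~\eqref{eq:ortho}.
\end{proof}

\subsection{Proof of
formula~\texorpdfstring{\eqref{eq:lift_ff}}{(\ref{eq:lift_ff})} for the lift}
\label{sec:proof_lift}

\begin{proof}
We apply $D$ to $r = a\bar{a} + b\bar{b}$, to $rx = a\bar{a} - b\bar{b}$ and to
$\E^{2\Iu\phi} = a\bar{b} / (\bar{a} b)$. Using
$2ab = r \sqrt{1-x^2}\, \E^{\Iu(\alpha+\beta)}$, we find
\begin{equation*}
  Dr = 0, \qquad
  Dx = \frac{2ab}{r} = \sqrt{1-x^2}\, \E^{\Iu(\alpha+\beta)}, \qquad
  \Iu D\phi = -\frac{r}{2 \bar{a} \bar{b}}
  = -\frac{\E^{\Iu(\alpha+\beta)}}{\sqrt{1-x^2}} .
\end{equation*}
Therefore
\begin{equation*}
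  D H_{lm}
  = r^l \E^{\Iu m \phi} \bigl( U_{lm}'\, Dx + m U_{lm}\, \Iu D\phi \bigr)
  = \sqrt{l(l+1)}\, r^l F_{lm}(x)\, \E^{\Iu(1+m)\alpha} \E^{\Iu(1-m)\beta}.
  \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the polar
form~\texorpdfstring{\eqref{eq:polar}}{(\ref{eq:polar})}}
\label{sec:proof_polar}

\begin{proof}
By~\eqref{eq:coords}, the Euclidean metric is
\begin{equation*}
  \Abs{\Diff a}^2 + \Abs{\Diff b}^2
  = \frac{\Diff r^2}{4r} + \frac{r \Diff x^2}{4(1-x^2)}
  + \frac{r(1+x)}{2} \Diff\alpha^2 + \frac{r(1-x)}{2} \Diff\beta^2 .
\end{equation*}
It is diagonal, and the product of its coefficients $g_{ii}$ is $(r/8)^2$.
Hence
\begin{equation*}
  Tf = \frac{1}{4r} \sum_i \partial_i
  \left( \frac{r q}{g_{ii}}\, \partial_i f \right),
\end{equation*}
and inserting $q = r(c-x)$ gives the four terms of~\eqref{eq:polar}.
\end{proof}

\subsection{Proof of
inequalities~\texorpdfstring{\eqref{eq:simple}}{(\ref{eq:simple})}}
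\label{sec:proof_simple}

\begin{proof}
We use the positivity argument of Tertuliano da Silva~\cite[Sec.~1]{silva}. The
concentration operator is self-adjoint on $V_m$, and an eigenfunction satisfies
$\int_c^1 G \bar{v} \Diff x = \eta \int_{-1}^1 G \bar{v} \Diff x$ for all
$v \in V_m$. Since $G$ is analytic on $(-1,1)$, the choice $v = G$ gives
$0 < \eta < 1$.

A multiple eigenvalue would have an eigenfunction $G \ne 0$ with no $F_{Lm}$
term. By~\eqref{eq:lift_ff}, $\Lambda G / r$ would be a polynomial, and so
would $\Lambda[(c-x) G] = q\, \Lambda G / r$. By~\eqref{eq:criterion}, we could
then take $v = (x-c) G$ and obtain
\begin{equation*}
  (1-\eta) \int_c^1 (x-c) \Abs{G}^2 \Diff x
  + \eta \int_{-1}^c (c-x) \Abs{G}^2 \Diff x = 0 .
\end{equation*}
This is impossible, as both terms are positive.
\end{proof}

\subsection{Proof of
expressions~\texorpdfstring{\eqref{eq:matrix}}{(\ref{eq:matrix})} for the
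matrix elements}
\label{sec:proof_matrix}

\begin{proof}
We continue the functions analytically to the upper half-plane and expand them
in Laurent series for $\Abs{x} > 1$. By~\eqref{eq:alf}, $U_{lm}$ is a constant
times $x^l [1 + O(x^{-2})]$. Inserting this into~\eqref{eq:ff} gives
$F_{lm} = \kappa_m n_l f_l$, where $\kappa_m \ne 0$ does not depend on $l$, and
\begin{equation*}
  f_l = x^l + \frac{m}{l}\, x^{l-1} + O(x^{l-2}), \qquad
  n_l = (2l-1)!!\, \sqrt{\frac{l\, (2l+1)}{(l+1)\, (l-m)!\, (l+m)!}} .
\end{equation*}
In particular, $n_l / n_{l+1} = \zeta_{l+1,m}$. With
$d_k := (k+1)^2 - (L+1)^2$, definition~\eqref{eq:cdo} yields
\begin{equation*}
  \J_m x^k = d_k\, x^{k+1} + \bigl[ 2m - k(k+1)\, c \bigr] x^k + O(x^{k-1}).
\end{equation*}
The series may be differentiated term by term, so
\begin{equation*}
  \J_m f_l = d_l f_{l+1} + \left[ 2m - l(l+1)\, c + \frac{m\, d_{l-1}}{l}
  - \frac{m\, d_l}{l+1} \right] f_l + O(x^{l-1}),
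\end{equation*}
where the first term is absent for $l = L$. The remainder lies in $V_m$, and
its growth forces it to be a combination of the $f_k$ with $k < l$. Hence
$J_{m,kl} = 0$ for $k > l+1$, and by symmetry $\mathsf{J}_m$ is tridiagonal.
Moreover, $J_{m,l+1,l} = d_l\, n_l / n_{l+1}$, which is~\eqref{eq:matrix_off}.
The bracket is $J_{m,ll}$, and it equals~\eqref{eq:matrix_diag} because
\begin{equation*}
  \frac{d_{l-1}}{l} - \frac{d_l}{l+1} = -1 - \frac{(L+1)^2}{l(l+1)} . \qedhere
\end{equation*}
\end{proof}

\end{document}
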